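\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmi}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pth}{^{1/p^\infty}}
\newcommand{\eps}{\varepsilon}

\title{Chains of discs in $p$-adic Beilinson--Drinfeld Grassmannians}
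\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G45, 14M15}

\begin{document}

\begin{abstract}
We give a short proof of Gleason's theorem that Schubert varieties in unramified $p$-adic Beilinson--Drinfeld Grassmannians are topologically normal rich kimberlites. We write their points as products of $2\times2$ matrices with Teichm\"uller entries. This covers them by finitely many polydiscs. An induction on the number of factors then joins any two points with the same reduction by a chain of discs.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A $p$-adic formal scheme has a specialization map from its generic fiber to its special fiber, and the tubes over closed points reflect its singularities. Gleason \cite{Gle} extended this picture to a class of v-sheaves that he named \emph{kimberlites}. His main examples are the Schubert varieties in the Beilinson--Drinfeld Grassmannian of Scholze and Weinstein \cite{SW}, which in general do not come from formal schemes. This article gives an elementary proof of his theorem on these examples.

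Let $G$ be a reductive group over $\Zp$, with a Borel subgroup $B$ and a maximal torus $T\subseteq B$. Take a dominant $\mu\in X_*(T_{\overline{\mathbb Q}_p})$, and call its reflex field $E$. Let $F$ be any complete nonarchimedean extension of $E$ with perfect residue field $k_F$. We write
\[
X=\Gr^{G,\leq\mu}_{O_F},\qquad Y=\Gr^{G,\leq\mu}_{\mathcal W,k_F}
\]
for the Schubert varieties in the Beilinson--Drinfeld Grassmannian over $\Spd O_F$ and in the Witt vector affine Grassmannian over $k_F$. The terms in the following statement are recalled in \S\ref{ss:kimb}.

\begin{thmi}[{\cite[Theorem 5.1]{Gle}}]\label{thmi:main}
The v-sheaf $X$ is a $p$-adic kimberlite with reduction $Y$. It is rich and topologically normal. The specialization map $|X^\an|\to|Y|$ is a spectral map of spectral spaces, and it is surjective and closed.
\end{thmi}

The hardest assertion is topological normality, which says that the tubes over closed points of $Y$ are connected. We know of two earlier proofs.
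\begin{enumerate}
\item Gleason builds a Demazure resolution of $X$ from parahoric group schemes over a two-dimensional base. He shows that the resolution is itself a kimberlite, and studies its tubes using local triviality of torsors and cohomological smoothness. He descends to $X$ using the connectedness of the fibers and a comparison theorem for $\pi_0$.
\item Gleason and Louren\c co \cite{GL} treat all parahoric local models, which are kimberlites by \cite{AGLR}. They use a comparison theorem for nearby cycles, their perversity, and Wakimoto filtrations.
\end{enumerate}
We prove a more concrete statement instead; see Proposition~\ref{prop:chain} for its precise form.

\begin{thmi}\label{thmi:chain}
Take two points of $X^\an$ with values in the same algebraically closed nonarchimedean extension of $F$. If they have the same reduction, they are joined by a finite chain of closed perfectoid discs on which the specialization map is constant.
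\end{thmi}

Here is the idea. Every geometric point of $X$ is a word $g_1\cdots g_n$ applied to a fixed point, where $g_i$ is the image of
$\left(\begin{smallmatrix}1&0\\ {[a_i]}&1\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}{[a_i]}&-1\\ 1&0\end{smallmatrix}\right)$
in the $\SL_2$ of a simple affine root, and $a_i$ is integral. So finitely many formal polydiscs cover $X$, which gives formalizations and richness. For Theorem~\ref{thmi:chain} we remove the first letter $g_1$. If it reduces to the identity, we shrink $a_1$ to $0$ along a disc. If it does not, the common reduction lies in a smaller Schubert variety that $g_1$ preserves, and we compare both points with a lift inside that variety.

This argument takes place in the Tits system of a split group over a discretely valued field. It uses no resolution, no parahoric group schemes and no cohomology. We take only definitions from \cite{Gle}. The foundational facts that we need about them are proved here for $X$, without the olivine spectrum. As in the original proof, we rely on the properness of $X$ \cite{SW} and the projectivity of $Y$ \cite{BS,Zhu}. We do not reprove the general theory of \cite{Gle} or the parahoric case of \cite{GL}.

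Several ideas are borrowed. Our words are the usual affine charts of Bott--Samelson--Demazure varieties (compare \cite[\S VI.5]{FS}), and it was Gleason who saw that $A_{\mathrm{inf}}$-coefficients suffice for these and yield formalizations \cite[\S5.2]{Gle}. The two cases of our induction reflect the classical fact that one Demazure step has points and projective lines as fibers, which also underlies inductive proofs of the normality of Schubert varieties such as \cite{Ses}. The tricks in \S\ref{s:red} are adapted from \cite[\S18.3]{SW} and \cite[\S2]{Gle}. The formal arguments in \S\ref{s:main} for valuativity, closedness, density of rank $1$ points and change of base field follow \cite[\S\S4--5]{Gle}. What is new is the chain of discs, and the observation that the charts can replace the resolution altogether.

The article is arranged as follows.
\begin{enumerate}[I)]
\item Section~\ref{s:rec} states the definitions and the results on v-sheaves that we quote.
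\item Section~\ref{s:words} contains the group theory and the construction of chains of discs.
\item Section~\ref{s:red} computes the reduction of $X$ and shows that formalizations are unique.
\item Section~\ref{s:main} proves Theorem~\ref{thmi:main}.
\end{enumerate}

\section{Recollections}\label{s:rec}

\subsection{Diamonds and v-sheaves}
Throughout, $(R,R^+)$ is a perfectoid Huber pair of characteristic $p$, and $R^+_\red=R^+/R^{\circ\circ}$. An untilt $R^\sharp$ is determined by the kernel of $W(R^+)\to R^{\sharp+}$. This kernel is generated by a nonzerodivisor of the form $p+[\varpi]\alpha$, with $\varpi$ a pseudo-uniformizer \cite[\S6.2]{SW}. A \emph{geometric point} is a map from $\Spa(K,K^+)$, where $K$ is algebraically closed and $K^+$ is an open and bounded valuation subring. It has \emph{rank $1$} if $K^+=O_K$. We write $\kappa$ for the residue field of $O_K$.

For an adic $\Zp$-algebra $A$, the v-sheaf $\Spd A$ classifies untilts together with a continuous map $A\to R^{\sharp+}$. For a perfect scheme $S$, the v-sheaf $S^\diamond$ is glued from $(\Spec A)^\diamond=\Spd A$, with $A$ discrete. We use the following general results.
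\begin{enumerate}[(V1)]
\item A quasicompact map of small v-sheaves that is surjective on points is surjective. A surjection induces a quotient map of topological spaces \cite[Lemma 12.11, Proposition 12.9]{Et}.
\item For a Tate Huber pair $(A,A^+)$ over $\Zp$, the sheaf $\Spd(A,A^+)$ is a spatial diamond with underlying space $|\Spa(A,A^+)|$. Spatial diamonds have spectral underlying spaces, and maps between them are spectral \cite[Lemma 15.6, Propositions 11.18, 11.19]{Et}.
\item Proper maps are \emph{partially proper}: they are separated and have the unique lifting property for the inclusions $\Spa(R,R^\circ)\subseteq\Spa(R,R^+)$ \cite[Proposition 18.3, Definition 18.4]{Et}.
\item The common zero locus of a set of functions on an affinoid perfectoid space is a closed subsheaf. Closed immersions are quasicompact \cite[\S5, \S10]{Et}.
\item The functor $S\mapsto S^\diamond$ is fully faithful on perfect schemes \cite[Proposition 18.3.1]{SW}.
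\item Every nonempty constructible subset of a closed rigid analytic polydisc, viewed as an adic space, contains a classical point \cite[Theorem 4.1]{Hub}.
\end{enumerate}

\subsection{Kimberlites}\label{ss:kimb}
The definitions below are those of \cite[\S\S3--4]{Gle}; see also \cite[\S3]{Gle26}.

The \emph{reduction} of a small v-sheaf $\F$ is the functor $\F^\red(A)=\mathrm{Hom}(\Spd A,\F)$ on discrete perfect $\Fp$-algebras. All reductions that occur here will be schemes. There is a tautological map $(\F^\red)^\diamond\to\F$. A map $\F\to\G$ is \emph{formally adic} if $(\F^\red)^\diamond=\F\times_\G(\G^\red)^\diamond$. A sheaf over $\Spd\Zp$ is \emph{$p$-adic} if its structure map is formally adic. A sheaf is \emph{formally separated} if its diagonal is a formally adic closed immersion.

A \emph{formalization} of $f\colon\Spa(R,R^+)\to\F$ is an extension of $f$ to $\Spd R^+$. We call $\F$ \emph{v-formalizing} if every such $f$ acquires a formalization on some affinoid v-cover.\footnote{In \cite{Gle} the source may be any Tate Huber pair. This is equivalent, since these have affinoid perfectoid v-covers.}

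\begin{defi}
A \emph{prekimberlite} is a formally separated, v-formalizing small v-sheaf $\F$ for which $\F^\red$ is a scheme and $(\F^\red)^\diamond\to\F$ is a closed immersion. The open complement is denoted $\F^\an$.
\end{defi}

Formalizations of maps to a prekimberlite are unique. We need this only for $X$, and prove it in Proposition~\ref{prop:unique}. Restricting the formalization of $f$ to $\Spd R^+_\red$ gives the \emph{reduction} $\bar f\colon\Spec R^+_\red\to\F^\red$. For a perfect scheme $S$, let $S^{\diamond/\circ}$ be the v-sheafification of $(R,R^+)\mapsto S(R^+_\red)$, a construction due to Heuer \cite[\S5]{Heu}. The rule $f\mapsto\bar f$ gives two specialization maps,
\[
\SP\colon\F\to(\F^\red)^{\diamond/\circ},\qquad \spe\colon|\F|\to|\F^\red|.
\]
The first is obtained by sheafifying. The second sends the class of a formalizable geometric point $f$ to the image of the closed point under $\bar f$. Hence, for any formalizable $f$ and any $z\in\Spa(R,R^+)$,
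\begin{equation}\label{eq:sp}
\spe(f(z))=\bar f(\spe_R(z)),\qquad\text{where }\ \spe_R(z)=\{a\in R^+:|a(z)|<1\}/R^{\circ\circ}.
\end{equation}
The map $\spe_R$ is spectral, because the preimage of $\{a\neq0\}$ is the rational subset $\{|a|\geq1\}$.

\begin{defi}
Let $\F$ be a prekimberlite.
\begin{enumerate}
\item $\F$ is \emph{valuative} if $\SP$ is partially proper.
\item $\F$ is a \emph{kimberlite} if it is valuative, $\F^\an$ is a quasiseparated locally spatial diamond, $\F^\an\to\F$ is partially proper, and $\spe\colon|\F^\an|\to|\F^\red|$ is quasicompact.
\item A kimberlite is \emph{rich} if $|\F^\red|$ is locally Noetherian, $|\F^\an|\to|\F^\red|$ is onto, and the rank $1$ points are dense in $|\F^\an|$ for the constructible topology.
\item The \emph{tube} $\F^{\circledcirc}_{/x}\subseteq\F^\an$ over a closed point $x\in|\F^\red|$ consists of the maps $\Spa(R,R^+)\to\F^\an$ all of whose points specialize to $x$. A rich kimberlite is \emph{topologically normal} if all these tubes are connected.
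\end{enumerate}
\end{defi}

\subsection{Grassmannians}
The Grassmannian $\Gr\to\Spd O_F$ is the sheafification of the quotient $G(B_\dR(R^\sharp))/G(B^+_\dR(R^\sharp))$. On geometric points no sheafification is needed. The subsheaf $X\subseteq\Gr$ consists of the sections that lie, at each geometric point, in the $G(B_\dR^+)$-orbit of $\lambda(\xi)$ for some dominant $\lambda\leq\mu$, where $\xi$ is a uniformizer. We use two facts.
\begin{enumerate}[(G1)]
\item The map $X\to\Spd O_F$ is proper and representable in spatial diamonds \cite[Proposition 20.5.4]{SW}.
\item $Y$ is the perfection of a projective $k_F$-scheme \cite{BS,Zhu}. The equality $B^+_\dR(R)=W(R)$ in characteristic $p$ identifies $X\times_{\Spd O_F}\Spd k_F$ with $Y^\diamond$ \cite[\S20.3]{SW}.
\end{enumerate}
In (G2) one may use either $R$-points or $R^+$-points of $Y$, since for projective $Y$ these agree locally on $\Spa(R,R^+)$.

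\section{Words and discs}\label{s:words}

Let $C\supseteq\overline{\mathbb Q}_p$ be a completed algebraic closure of $F$, with residue field $\bar k$. Put $O=O_{C^\flat}$, and fix a pseudo-uniformizer $\varpi\in O$ and a generator $\xi$ of the kernel of $W(O)\to O_C$. The torus $T$ splits over $W(\overline{\mathbb F}_p)\subseteq W(O)$. For a perfect $O$-algebra $A$ we put
\[
L(A)=G\bigl(W(A)[1/\xi]\bigr).
\]
If $A$ is $\varpi$-adically complete, tilting identifies $\Spd A$ with $\Spd(W(A)/\xi)$, which lies over $\Spd O_F$. Each $g\in L(A)$ then defines a map $\Spd A\to\Gr$ over $\Spd O_F$, through the homomorphisms $W(A)[1/\xi]\to B_\dR(R^\sharp)$.

\subsection{Schubert sets}
A \emph{test pair} $(V,D)$ is one of the following:
\begin{itemize}
\item $(K^+,B^+_\dR(K^\sharp))$, for a geometric point $\Spa(K,K^+)\to\Spd O$;
\item $(\kappa,W(\kappa))$, for an algebraically closed field $\kappa$ over $\bar k$.
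\end{itemize}
In both cases $V$ is a perfect $O$-algebra, and $D$ is a $W(V)$-algebra that is a complete discrete valuation ring with uniformizer $\xi$. Moreover,
\begin{equation}\label{eq:P1}
\text{every point of $\mathbb P^1(D/\xi)$ equals $(1:[a])$ or $([a]:1)$ for some $a\in V$.}
\end{equation}
In the first case this holds because $[a]\equiv a^\sharp$, and $\sharp$ maps $K^+$ onto the valuation ring $K^{\sharp+}$ of the algebraically closed field $K^\sharp$.

Put $\Gr(D)=G(D[1/\xi])/G(D)$, with base point $o$. Let $I\subseteq G(D)$ be the preimage of $B(D/\xi)$. Let $W_0$ be the Weyl group and $\widetilde W=X_*(T)\rtimes W_0$ the extended affine Weyl group, with its length function and Bruhat order. We represent its elements in $L(O)$, sending $\lambda\in X_*(T)$ to $\lambda(\xi)$.

A simple affine reflection $s$ corresponds to a pair $(\alpha,m)$. Either $\alpha$ is a simple root and $m=0$, or $-\alpha$ is the highest root of an irreducible factor and $m=1$. From the root homomorphism $\varphi_\alpha\colon\SL_2\to G$ over $W(\overline{\mathbb F}_p)$ we get a homomorphism over $W(O)[1/\xi]$,
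\[
\varphi_s\begin{pmatrix}a&b\\c&d\end{pmatrix}=\varphi_\alpha\begin{pmatrix}a&\xi^mb\\\xi^{-m}c&d\end{pmatrix}.
\]
We use the affine Bruhat decomposition of a split group in the following form \cite{IM}, \cite[\S6.5]{BT}.
\begin{enumerate}[(T1)]
\item The $I$-orbits in $\Gr(D)$ are the sets $Iwo$, and they are indexed bijectively by $\widetilde W/W_0$. Elements of length $0$ normalize $I$.
\item $P_s=I\sqcup IsI$ is a group, and $P_swI=IwI\cup IswI$. If $sw>w$, then $IsIwI=IswI$.
\item $\varphi_s$ maps $\SL_2(D)$ into $P_s$. It induces a bijection $\mathbb P^1(D/\xi)\to P_s/I$, where a matrix corresponds to its first column modulo $\xi$.
\end{enumerate}
For $w\in\widetilde W$ put $Z_w(D)=\bigcup_{v\leq w}Ivo$. When $D$ is omitted, a statement is meant for all test pairs.
\begin{enumerate}[(Z1)]
\item If $w$ has length $0$, then $Z_w=\{wo\}$. If $sw<w$, then $Z_w=P_sZ_{sw}$, so $Z_w$ is $P_s$-stable.
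\item If $Iuo$ meets $Z_v(D)$ for one test pair, then $Z_u\subseteq Z_v$.
\item If $w_\mu$ is the longest element of $W_0\mu W_0$, then $Z_{w_\mu}(D)=\bigcup_{\lambda\leq\mu}G(D)\lambda(\xi)o$, with $\lambda$ dominant.
\end{enumerate}
Indeed, (Z1) follows from (T1), (T2) and the subword description of the Bruhat order. Statement (Z2) follows from (T1), because passing to the shortest element of a coset $wW_0$ preserves the Bruhat order \cite[Proposition 2.5.1]{BB}. Statement (Z3) expresses that the Bruhat order on $W_0\backslash\widetilde W/W_0$ is the dominance order \cite[\S2]{Lus}. So $Z_{w_\mu}(D)$ is the set of $(K,K^+)$-points of $X$ over $\Spd O_F$, or the set of $\kappa$-points of $Y$ over $k_F$, according to the kind of test pair.

\subsection{Teichm\"uller words}
For an element $a$ of a perfect $O$-algebra $A$, put
\[
M_0(a)=\begin{pmatrix}1&0\\ [a]&1\end{pmatrix},\qquad M_1(a)=\begin{pmatrix}[a]&-1\\1&0\end{pmatrix}.
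\]
Choose a reduced expression $w=s_1\cdots s_n\tau$, with $\tau$ of length $0$. The \emph{words} for $w$ over $A$ are the elements
\[
g_\eps(a)=\varphi_{s_1}(M_{\eps_1}(a_1))\cdots\varphi_{s_n}(M_{\eps_n}(a_n))\,\tau\in L(A),\qquad \eps\in\{0,1\}^n,\ a\in A^n.
\]

\begin{lem}\label{lem:words}
For every test pair, $Z_w(D)=\{g_\eps(a)o:\eps\in\{0,1\}^n,\ a\in V^n\}$.
\end{lem}
\begin{proof}
By \eqref{eq:P1} and (T3), every coset in $P_s/I$ contains some $\varphi_s(M_0(a))$ or $\varphi_s(M_1(a))$ with $a\in V$. The sets $Z_v$ are $I$-stable, so the claim follows from (Z1) by induction on $n$.
\end{proof}

For the rest of this section, fix a complete algebraically closed extension $K$ of $C^\flat$, with residue field $\kappa$. We write $\Gr(K)$ and $Z_w(K)$ when $D=B^+_\dR(K^\sharp)$, and $\Gr(\kappa)$ and $Z_w(\kappa)$ when $D=W(\kappa)$. We denote $L(O_K)\to L(\kappa)$ by $g\mapsto\bar g$.

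\begin{lem}\label{lem:reduction}
The rule $go\mapsto\bar go$, for $g\in L(O_K)$, defines an $L(O_K)$-equivariant map $\Gr(K)\to\Gr(\kappa)$, written $y\mapsto\bar y$. It sends $Z_w(K)$ onto $Z_w(\kappa)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:words}, every point of $\Gr(K)$ has the form $go$. The ring $W(O_K)/\xi=O_{K^\sharp}$ embeds in $B^+_\dR(K^\sharp)/\xi=K^\sharp$. Hence an element of $W(O_K)[1/\xi]$ that lies in $B^+_\dR(K^\sharp)$ already lies in $W(O_K)$. So $go=g'o$ implies $g^{-1}g'\in G(W(O_K))$, and then $\bar go=\bar g'o$. The last assertion follows from Lemma~\ref{lem:words}, since $O_K\to\kappa$ is onto.
\end{proof}

\subsection{Chains of discs}
Let $A_K=O_K\langle t\pth\rangle$.

\begin{defi}\label{def:disc}
A \emph{disc in $Z_w$} is an element $\gamma\in L(A_K)$ with the following properties.
\begin{enumerate}[(i)]
\item Its image in $L(\kappa[t\pth])$ lies in $L(\kappa)$.
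\item We have $\gamma o\in Z_w(D)$ for every test pair $(V,D)$ and every $O$-algebra map $A_K\to V$.
\end{enumerate}
The disc \emph{joins} the points $\gamma(0)o$ and $\gamma(1)o$. We write $\sim_w$ for the equivalence relation on $Z_w(K)$ that this generates.
\end{defi}

By (i), equivalent points have the same reduction. The converse is the key step of this article.

\begin{prop}\label{prop:chain}
If $y,y'\in Z_w(K)$ and $\bar y=\bar y'$, then $y\sim_wy'$.
\end{prop}
\begin{proof}
We use induction on the length of $w$. In length $0$ the set $Z_w(K)$ is a point. Otherwise write $w=sv$ with $v<w$. Every disc in $Z_v$ is a disc in $Z_w$. By (Z1), left multiplication by $H=\varphi_s(\SL_2(W(O_K)))$ preserves discs in $Z_w$, so it preserves $\sim_w$. Lemma~\ref{lem:words} gives $Z_w(K)=H\cdot Z_v(K)$. After translating both points, we may therefore assume that $y'\in Z_v(K)$. By the same lemma,
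\[
y=gz,\qquad z\in Z_v(K),\qquad g=\varphi_s(M_e(a)),\qquad e\in\{0,1\},\ a\in O_K .
\]
Let $x=\bar y=\bar y'$. Then $x$ and $\bar g^{-1}x=\bar z$ both lie in $Z_v(\kappa)$.

\emph{Case 1: $e=0$ and $|a|<1$.} Write $z=ho$, where $h$ is a word for $v$ over $O_K$. Then $\gamma=\varphi_s(M_0(ta))h$ is a word for $w$ over $A_K$, with constant reduction $\bar h$. So $\gamma$ is a disc in $Z_w$ joining $z$ and $y$. Since $\bar z=x$, induction gives $z\sim_vy'$. Thus $y\sim_wy'$.

\emph{Case 2: $e=1$ or $|a|=1$.} The lower left entry of $M_e(a)$ is a unit, so $\bar g^{-1}\in IsI$ by (T3). Suppose that $x\in Iu_1o$, and let $u$ be the longer of $u_1$ and $su_1$. Then $Z_u$ is $P_s$-stable and $x\in Z_u(\kappa)$. If $u=u_1$, the orbit $Iuo$ contains $x$. If $u=su_1$, it contains $\bar g^{-1}x$ by (T2). Either way it meets $Z_v(\kappa)$, and (Z2) gives $Z_u\subseteq Z_v$.

By Lemma~\ref{lem:reduction} we can lift $x$ to $\tilde x\in Z_u(K)$. Both $\tilde x$ and $g^{-1}\tilde x$ lie in $Z_u(K)\subseteq Z_v(K)$, and they reduce to $\bar y'$ and $\bar z$ respectively. By induction,
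\[
y'\sim_v\tilde x\qquad\text{and}\qquad z\sim_vg^{-1}\tilde x.
\]
Multiplying the second relation by $g$ gives $y\sim_w\tilde x\sim_wy'$.
\end{proof}

\section{The reduction functor}\label{s:red}

\subsection{The special fiber}

\begin{lem}\label{lem:base}
If $A$ is a discrete perfect $\Fp$-algebra, every map $\Spd A\to\Spd O_F$ factors through $\Spd k_F$.
\end{lem}
\begin{proof}
Let $R^+=A[\![t\pth]\!]$ and $R=R^+[1/t]$. The map $\Spa(R,R^+)\to\Spd A$ is surjective, because $t$ can be sent to any pseudo-uniformizer. It is invariant under the $A$-linear automorphism $\sigma\colon t\mapsto t^p$. If $b\in R^{\circ\circ}$ generates a $\sigma$-invariant ideal of $R^+$, then $b\in\bigcap_n\sigma^n(b)R^+=0$. We apply this observation twice.

First, the composite $\Spa(R,R^+)\to\Spd O_F$ gives an untilt, whose ideal $(p+[\varpi']\alpha)\subseteq W(R^+)$ is $\sigma$-invariant. Its image in $W(R^+)/p=R^+$ is therefore zero. So $p$ divides $\alpha$, the ideal is $(p)$, and $R^\sharp=R$. Second, the map $O_F\to R^+$ sends the maximal ideal to $\sigma$-fixed elements of $R^{\circ\circ}$, and these vanish.
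\end{proof}

\begin{prop}\label{prop:red}
We have $X^\red=Y$, and $Y^\diamond\to X$ is a closed immersion. The sheaf $X$ is $p$-adic and formally separated. The complement $X^\an$ of $Y^\diamond$ is a spatial diamond, and $X^\an\to X$ is partially proper.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:base} and (G2), every map $\Spd A\to X$ lands in the special fiber $Y^\diamond$. So $X^\red=Y$ by (V5), and likewise $(\Spd\Zp)^\red=\Spec\Fp$. A map $O_F\to R^{\sharp+}$ that kills $p$ kills the maximal ideal, because $R^{\sharp+}$ is reduced. Hence $Y^\diamond$ is the locus $\{p=0\}$ in $X$. This locus is closed by (V4), and $X$ is $p$-adic. The complement is the fiber over $\Spd(F,O_F)$, which is spatial by (G1) and (V2). Its inclusion is partially proper, since the invertibility of $p$ in $R^\sharp$ does not involve $R^+$.

Next we check that the diagonal of $\Spd O_F$ is closed. Take two sections over $\Spa(R,R^+)$, given by $f_i\colon O_F\to W(R^+)/\xi_i$ for $i=1,2$. Choose set-theoretic lifts $\tilde f_i\colon O_F\to W(R^+)$. Recall that if the ideal of one untilt contains the ideal of another, the two are equal. So the equalizer of our sections is the locus in the first untilt where $\xi_2$ and all the $\tilde f_1(a)-\tilde f_2(a)$ vanish. It is closed by (V4).

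Together with (G1), this shows that the diagonal $X\to X\times X$ is a closed immersion. It is formally adic, because $(X\times X)^\red=Y\times Y$ and the preimage of $Y^\diamond\times Y^\diamond$ is $Y^\diamond$.
\end{proof}

\subsection{Uniqueness of formalizations}

\begin{lem}\label{lem:rankone}
Two maps $\Spec R^+_\red\to Y$ are equal if they agree on $\Spec\kappa$ for every rank $1$ geometric point $\Spa(K,O_K)\to\Spa(R,R^+)$.
\end{lem}
\begin{proof}
Since $Y$ is separated, the equalizer is a closed subscheme. Suppose that $a\in R^+$ represents an element of its ideal. Then $|a|<1$ at all rank $1$ points. For a pseudo-uniformizer $\varpi'$, the increasing open sets $\{|a|^N\leq|\varpi'|\}$ therefore cover $\Spa(R,R^+)$. By quasicompactness one of them is everything, so $a\in R^{\circ\circ}$.
\end{proof}

\begin{lem}\label{lem:dense}
Let $\Spa(K,O_K)$ be a rank $1$ geometric point. A closed subsheaf $\mathcal Z\subseteq\Spd O_K$ that contains $\Spa(K,O_K)$ is all of $\Spd O_K$.
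\end{lem}
\begin{proof}
The complement of the open subsheaf $\Spa(K,O_K)$ is $\Spd\kappa$, which has one point. If $\mathcal Z$ contains this point, we conclude by (V1). Otherwise $\mathcal Z=\Spa(K,O_K)$, so $\Spa(K,O_K)\to\Spd O_K$ is quasicompact. We show that this is false.

Let $b\in O_K$ be a pseudo-uniformizer. Give $R^+=\prod_{n\geq0}O_K$ the $\pi$-adic topology, where $\pi=(b^{1/p^n})_n$, and put $R=R^+[1/\pi]$. The diagonal $O_K\to R^+$ defines a map $\Spa(R,R^+)\to\Spd O_K$. The preimage of $\Spa(K,O_K)$ is the increasing union of the open sets $\{|\pi|^N\leq|b|\}$. The point given by the $n$th factor lies in the $N$th set exactly when $N\geq p^n$. So the union is not quasicompact.
\end{proof}

\begin{prop}\label{prop:unique}
A map $\Spa(R,R^+)\to X$ has at most one formalization.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:red}, the equalizer $\mathcal Z\subseteq\Spd R^+$ of two formalizations is closed. By Lemma~\ref{lem:dense}, for every rank $1$ geometric point of $\Spa(R,R^+)$, the map $\Spd O_K\to\Spd R^+$ factors through $\mathcal Z$. By Lemma~\ref{lem:rankone}, the two induced maps $\Spec R^+_\red\to Y$ agree. So $\mathcal Z$ contains $\Spa(R,R^+)$ and its complement $\Spd R^+_\red$, and (V1) applies.
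\end{proof}

\section{The specialization map for Schubert varieties}\label{s:main}

We now prove Theorem~\ref{thmi:main}. Fix a reduced expression for $w=w_\mu$, and let $n$ be its length.

\subsection{A cover by polydiscs}
Let
\[
P=\prod_{\eps\in\{0,1\}^n}O\langle a_1\pth,\dots,a_n\pth\rangle .
\]
The words $g_\eps(a_1,\dots,a_n)$ form an element of $L(P)$. By Lemma~\ref{lem:words} and (Z3), it defines a map $c\colon\Spd P\to X$ over $\Spd O_F$.

\begin{prop}\label{prop:cover}
The map $c$ is surjective, and $X$ is a prekimberlite.
\end{prop}
\begin{proof}
The base change of $\Spd P$ along a map $\Spa(R,R^+)\to\Spd O_F$ is the diamond of a Tate Huber pair. Its ring is obtained from $R^{\sharp+}\otimes_{O_F}W(P)/\xi$ by completing along a pseudo-uniformizer of $R^\sharp$ and inverting it. So $\Spd P\to\Spd O_F$ is quasicompact by (V2). Since $X\to\Spd O_F$ is separated, $c$ is quasicompact.

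Take a geometric point of $X$. The ring $K^{\sharp+}$ is complete, and integrally closed in the algebraically closed field $K^\sharp$. Hence $O_F\to K^{\sharp+}$ extends to $O_C$. Lemma~\ref{lem:words} now lifts the point to $\Spd P$. So $c$ is surjective by (V1).

Consequently, any map $\Spa(R,R^+)\to X$ comes v-locally from a continuous homomorphism $P\to R^+$. This homomorphism provides a formalization $\Spd R^+\to\Spd P\to X$. The other conditions were checked in Proposition~\ref{prop:red}.
\end{proof}

The maps $\SP$ and $\spe$ are now defined on $X$. A point $y=g_\eps(a)o\in Z_w(K)$ is formalized by the word $g_\eps(a)\in L(O_K)$. So its reduction in the sense of \S\ref{ss:kimb} is the point $\bar y$ of Lemma~\ref{lem:reduction}.

\begin{prop}\label{prop:val}
The prekimberlite $X$ is valuative.
\end{prop}
\begin{proof}
The map $\SP$ is separated because $X$ is. Take $f\colon\Spa(R,R^\circ)\to X$, and let $h\colon\Spa(R,R^+)\to Y^{\diamond/\circ}$ extend $\SP\circ f$.

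We first show that the structure map $O_F\to R^{\sharp\circ}$ of $f$ lands in $R^{\sharp+}$. This can be tested at geometric points $\Spa(K,K^+)\to\Spa(R,R^+)$. After enlarging $K$, we may assume that $f|_{\Spa(K,O_K)}$ is formalized through $c$, and that $h$ is a map $\Spec K^+_\red\to Y$ extending the reduction $\Spec\kappa\to Y$. Composing with $Y\to\Spec k_F$ shows that $O_F\to O_{K^\sharp}\to\kappa$ lands in $K^+_\red$. The preimage of $K^+_\red$ in $O_{K^\sharp}$ is $K^{\sharp+}$, as required.

By (G1) and (V3), $f$ now extends to $f'\colon\Spa(R,R^+)\to X$. The sections $\SP\circ f'$ and $h$ agree at rank $1$ geometric points, since these factor through $\Spa(R,R^\circ)$. On an affinoid v-cover both sections are given by maps to $Y$, and there they are equal by Lemma~\ref{lem:rankone}.
\end{proof}

\subsection{Richness}

\begin{prop}\label{prop:rich}
The sheaf $X$ is a rich kimberlite, and $\spe\colon|X^\an|\to|Y|$ is spectral, surjective and closed.
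\end{prop}
\begin{proof}
The generic fiber of $c$ is a surjection $c_\eta\colon U=\Spa(P[1/\varpi],P)\to X^\an$, and $c$ is its formalization. By \eqref{eq:sp}, the composite $\spe\circ|c_\eta|$ is spectral. As $|c_\eta|$ is a quotient map, $\spe$ is continuous and quasicompact on $|X^\an|$. With Propositions~\ref{prop:red} and \ref{prop:val}, this shows that $X$ is a kimberlite.

The space $|Y|$ is Noetherian by (G2). Choose $K$ so that $\kappa/\bar k$ has transcendence degree at least $\dim Y$. Then each point of $Y$ is the image of an element of $Z_w(\kappa)$, which lifts to $Z_w(K)$ by Lemma~\ref{lem:reduction}. So $\spe$ is surjective.

A nonempty constructible subset of $|X^\an|$ has nonempty constructible preimage in $|U|$. The space $U$ is the completed perfection of a finite disjoint union of rigid polydiscs over $C^\flat$, and has the same underlying space. By (V6) the preimage contains a rank $1$ point. Thus $X$ is rich.

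It remains to see that $\spe$ is closed. The image of a closed set is pro-constructible, so it is closed once it is stable under specialization \cite[Lemma 2.4]{Et}. Let $z\in|X^\an|$ be represented by a formalizable geometric point $f\colon\Spa(K,K^+)\to X^\an$, and let $x'$ be a specialization of $x=\spe(z)$. Choose a valuation ring of the residue field of $K^+$ that dominates the local ring of $\overline{\{x\}}$ at $x'$. Let $K_1^+\subseteq K^+$ be its preimage. Then $\bar f$ extends to a map $\Spec (K_1^+)_\red\to Y$ that sends the closed point to $x'$. By Proposition~\ref{prop:val}, this map lifts to $\Spa(K,K_1^+)\to X^\an$, and the lift extends $f$ by separatedness. Its closed point is a specialization of $z$ that lies over $x'$.
\end{proof}

\subsection{Normality}

\begin{prop}\label{prop:normal}
For every closed point $x\in|Y|$, the tube $X^{\circledcirc}_{/x}$ is connected.
\end{prop}
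\begin{proof}
Choose $x_0\in Z_w(\bar k)$ above $x$, and lift it to $y_0\in Z_w(C^\flat)$ by Lemma~\ref{lem:reduction}. Then $y_0$ lies in the tube. We show that every point of the tube is in the connected component of $y_0$. Each space $\Spa(K,K^+)$ is connected and contains $\Spa(K,O_K)$, so it suffices to treat a rank $1$ geometric point $y\colon\Spa(K,O_K)\to X^{\circledcirc}_{/x}$. We may assume that $y$ is formalizable.

The reduction of $y$ is a $k_F$-morphism $\Spec\kappa\to Y$ with image $x$. It is therefore obtained from $x_0$ by a $k_F$-embedding $\bar k\to\kappa$. The absolute Galois group of $F$ surjects onto that of $k_F$, so this embedding is induced by a continuous $F$-embedding $C\to K^\sharp$. Using the latter, we view $y$ and $y_0$ as elements of $Z_w(K)$, both with reduction $x_0$.

By Proposition~\ref{prop:chain}, they are joined by a finite chain of discs $\gamma$. By Definition~\ref{def:disc}(ii), each $\gamma$ defines a map $\Spd A_K\to X$. By Definition~\ref{def:disc}(i), the reduction of this map is constant, with value $x_0$. So \eqref{eq:sp} shows that the perfectoid disc $\Spa(A_K[1/\varpi],A_K)$ maps into the tube. These discs are connected, hence $y$ and $y_0$ lie in the same component.
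\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmi:main} and \ref{thmi:chain}]
By Proposition~\ref{prop:red}, $X$ is $p$-adic with reduction $Y$. By Proposition~\ref{prop:rich}, it is a rich kimberlite, and its specialization map is spectral, surjective and closed. By Proposition~\ref{prop:normal}, it is topologically normal. Theorem~\ref{thmi:chain} is Proposition~\ref{prop:chain} for $w=w_\mu$, combined with \eqref{eq:sp}.
\end{proof}

\begin{thebibliography}{AGLR}

\bibitem[AGLR]{AGLR} J.~Ansch\"utz, I.~Gleason, J.~Louren\c co and T.~Richarz, \emph{On the $p$-adic theory of local models}, arXiv:2201.01234.

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

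\bibitem[BT]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local. I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[FS]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[Gl1]{Gle} I.~Gleason, \emph{Specialization maps for Scholze's category of diamonds}, arXiv:2012.05483.

\bibitem[Gl2]{Gle26} I.~Gleason, \emph{Stacks of $p$-adic shtukas and spatial kimberlites}, arXiv:2601.02741.

\bibitem[GL]{GL} I.~Gleason and J.~Louren\c co, \emph{Tubular neighborhoods of local models}, arXiv:2204.05526.

\bibitem[Heu]{Heu} B.~Heuer, \emph{Line bundles on perfectoid covers: case of good reduction}, preprint, 2021.

\bibitem[Hub]{Hub} R.~Huber, \emph{Continuous valuations}, Math. Z. \textbf{212} (1993), 455--477.

\bibitem[IM]{IM} N.~Iwahori and H.~Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

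\bibitem[Lus]{Lus} G.~Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque \textbf{101--102} (1983), 208--229.

\bibitem[Sch]{Et} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[SW]{SW} P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Annals of Mathematics Studies 207, Princeton University Press, 2020.

\bibitem[Ses]{Ses} C.~S.~Seshadri, \emph{Line bundles on Schubert varieties}, in Vector bundles on algebraic varieties (Bombay, 1984), Tata Institute of Fundamental Research, 1987.

\bibitem[Zhu]{Zhu} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017), 403--492.

\end{thebibliography}

\end{document}
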